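\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
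\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\SDiff}{SDiff}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dv}{div}

\title{Unitary representations attached to codimension-2 submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct Hilbert spaces of quantized vortex filaments. To each isotopy class of oriented codimension-2 submanifolds of a closed manifold of dimension at least three, and to each positive integer, we attach an irreducible unitary representation of the centrally extended group of exact volume-preserving diffeomorphisms. In particular, every knot type gives irreducible representations of the volume-preserving diffeomorphism group of the 3-sphere, and different knot types give inequivalent ones. We also show that every Lichnerowicz central charge which integrates to the group occurs in a unitary representation. The wave functions are sections of the volume bundle of Chern and Ishida, and they are integrated against a new ergodic quasi-invariant measure.
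\end{abstract}

\tableofcontents

\section{Introduction}

A thin vortex in an ideal fluid is a knot that carries a circulation. Marsden and Weinstein (MW) observed that the filaments of one knot type form a coadjoint orbit of the group of volume-preserving diffeomorphisms \cite{MW}. The same holds for codimension-2 submanifolds in any dimension \cite{Ism,HV}. The orbit method predicts that an integral orbit should have an irreducible unitary representation attached to it, and here the representation space would be the state space of a quantized vortex. The search for such representations was begun by Rasetti and Regge \cite{RR}, and continued by Goldin, Menikoff and Sharp \cite{GMS87,GMS91} and by Brylinski \cite{Bry}.

The natural candidate is a space of square-integrable sections of a prequantum line bundle. An infinite-dimensional orbit has no Liouville measure, so one needs the following substitute.

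\begin{definition}
Let a group \(G\) act on a Borel space. A measure \(\nu\) on it is \emph{quasi-invariant} if \(g_*\nu\) and \(\nu\) have the same null sets for every \(g\in G\). It is \emph{ergodic} if every bounded Borel function \(F\) which satisfies \(F\circ g=F\) almost everywhere, for each \(g\in G\), is almost everywhere constant.
\end{definition}

There is a second difficulty. Irreducibility is normally obtained from an invariant polarization, and Goldin, Menikoff and Sharp found that filament orbits have no polarization of the kind their method requires. They turned to ribbons and tubes, for which a measure is again needed. This leaves the first question of this article. \emph{Does a knot type give an irreducible unitary representation on a space of wave functions of the knot?}

The second question concerns central charges. A closed 2-form \(\varpi\) on a closed manifold \(M\) with volume form \(\mu\) defines the \emph{Lichnerowicz cocycle}
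\begin{equation}\label{eq:Lich}
(v,w)\longmapsto\int_M\varpi(v,w)\,\mu
\end{equation}
on the Lie algebra of exact divergence-free vector fields. For \(\dim M\ge3\), these cocycles give all of its continuous central extensions, by the solution of Roger's conjecture due to Janssens, Ryvkin and Vizman \cite{JRV}. The integral cocycles integrate to group extensions \cite{Ism,HV,DJNV}. \emph{Which of these central charges occur in unitary representations?} In dimension two, examples come from the prequantum line bundle of the surface itself. In higher dimensions one is led back to measures on spaces of submanifolds. To our knowledge both questions have remained open.

The closest earlier work is as follows. Vershik, Gelfand and Graev \cite{VGG} and Ismagilov \cite{Ism} built irreducible representations from configurations of points. Shavgulidze \cite{Sha} constructed measures on groups of \(C^k\) diffeomorphisms that are quasi-invariant under smoother diffeomorphisms. Such a measure can be pushed to a space of submanifolds, so the bare existence of a quasi-invariant measure there is not new. We need more, namely ergodicity under the volume-preserving subgroup. On the classical side, Chern and Ishida \cite{CI} described the prequantum bundle of the MW form explicitly. They represent a submanifold as the zero set of a complex function and measure the average volume swept by the level sets of its phase. Khesin and Modin \cite{KM} related this bundle to the Madelung transform, and Khesin, Modin and Vizman \cite{KMV} generalized the MW form.

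\subsection{Main Results}

In this article we answer both questions. Throughout, \(M\) is a closed connected oriented manifold of dimension \(m\ge3\), with a volume form \(\mu\) of total volume \(1\), and \(G\) is its group of exact volume-preserving diffeomorphisms.

Let \(\gamma_0\subset M\) be a nonempty closed oriented smooth submanifold of codimension 2, and let \(\cO\) be the space of \(C^2\) submanifolds isotopic to it. The elements of \(\cO\) are zero sets of sections of one Hermitian line bundle \(E\to M\), with \(c_1(E)\) dual to \([\gamma_0]\). The key idea, taken from \cite{CI}, is to compare two such sections with the same zero set by integrating their phase difference over \(M\). This comparison does not differentiate the submanifold, and it is preserved by \(G\). It therefore gives a line bundle \(L\to\cO\) over the submanifolds of finite regularity on which our measure lives. A central extension \(\widehat G_E\) of \(G\) by \(\Sp^1\) acts on \(L\). Its cocycle is \eqref{eq:Lich}, with \(\varpi\) representing \(c_1(E)\).

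\begin{theorem}[Proposition \ref{prop:unitary} and Theorem \ref{thm:irr}]\label{thm:main}
There is a \(G\)-quasi-invariant ergodic probability measure \(\nu_\cO\) on \(\cO\) with the following property. For every integer \(\kappa\ge1\), the natural action of \(\widehat G_E\) on
\[
\cH_{\cO,\kappa}=L^2(\cO,\nu_\cO;L^{\kappa})
\]
is a strongly continuous irreducible unitary representation, in which \(z\in\Sp^1\) acts by \(z^\kappa\). For a fixed \(E\), different pairs \((\cO,\kappa)\) give inequivalent representations.
\end{theorem}

If \(\gamma_0\) is null-homologous, the extension splits and the same conclusions hold for \(G\) itself. In particular we obtain the following.

\begin{corollary}[Corollary \ref{cor:knots}]
Each oriented link type in \(\Sp^3\) and each integer \(\kappa\ge1\) give a strongly continuous irreducible unitary representation of \(\SDiff_0(\Sp^3)\) on wave functions of the link. These representations are pairwise inequivalent.
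\end{corollary}

Theorem \ref{thm:main} realizes every integral Lichnerowicz cocycle. The construction also reaches the non-integral ones. Let \(\mathbb G\) be the simply connected group of Section \ref{sec:charges}, whose Lie algebra is the universal central extension. Let \(Z\subset\mathbb G\) be the connected subgroup generated by the central charges.

\begin{theorem}[Theorem \ref{thm:charges}]
For every continuous character of \(Z\), there is a strongly continuous unitary representation of \(\mathbb G\) in which \(Z\) acts by that character.
\end{theorem}

We use no polarization, so there is no conflict with \cite{GMS87,GMS91}. The full space of square-integrable sections turns out to be irreducible already. The reason is that a submanifold can be located by asking which small balls it avoids, and the group can ask this question. The measure depends on auxiliary choices, and we make no claim of uniqueness.

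\section{Preliminary}

We fix notation for the two spaces on which \(G\) acts. Choose a Riemannian metric with volume form \(\mu\). We write \(\|\cdot\|_k\) for \(C^k\) norms and \(\Fl^t_v\) for the flow of a vector field \(v\), with \(\Fl_v=\Fl_v^1\).

\subsection{Space of Submanifolds}

Give the set of closed oriented \(C^2\) submanifolds of codimension 2 the \(C^2\) topology. Every member lies in a chart consisting of graphs of small \(C^2\) normal fields over a smooth member. The space is separable, metrizable and locally homeomorphic to a Banach space, so it is a standard Borel space. Its connected components correspond to the isotopy classes of smooth submanifolds, and \(\cO\) is the component of \(\gamma_0\).

Let \(\cD\) be the identity component of the group of \(C^2\) diffeomorphisms of \(M\). It is a topological group and a separable Banach manifold, and it acts continuously on \(\cO\).

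\subsection{Exact Volume-Preserving Diffeomorphisms}

Let \(\fg\) be the Lie algebra of smooth vector fields \(v\) for which \(\iota_v\mu\) is exact. The group \(G\) consists of the time-one maps of smooth paths in \(\fg\), with the \(C^\infty\) topology. If \(H^{m-1}(M;\RR)=0\), then \(G\) is the identity component \(\SDiff_0(M)\) of the group of volume-preserving diffeomorphisms. We use exactness only through the next lemma.

\begin{lemma}\label{lem:flux}
Let \(g\in G\) and \(\tau\in C^\infty(M;\Sp^1)\). Then \(\tau\circ g=\tau e^{2\pi\ii f}\) for a continuous real function \(f\), and every such \(f\) satisfies \(\int_Mf\mu\in\ZZ\).
\end{lemma}

\begin{proof}
Let \(\beta=d\tau/(2\pi\ii\tau)\), and let \(g_t\) be an isotopy from \(\id\) to \(g\) with velocity \(v_t\in\fg\). The function \(f=\int_0^1\beta(v_t)\circ g_t\,dt\) satisfies the equation. Its integral is \(\int_0^1\int_M\beta\wedge\iota_{v_t}\mu\,dt\), which vanishes because \(\beta\) is closed and \(\iota_{v_t}\mu\) is exact. Any other solution differs from \(f\) by an integer.
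\end{proof}

\section{Implicit Representations and the Volume Bundle}

In this section we adapt the construction of \cite{CI} in two ways. We allow submanifolds of class \(C^2\), and we allow any homology class.

\subsection{Implicit Representations}

The normal bundle of \(\gamma_0\) is a complex line bundle. Pull it back to a tubular neighborhood, and extend it to \(M\) by using its tautological section as a trivialization away from \(\gamma_0\). This gives a Hermitian line bundle \(E\) with a smooth section vanishing transversally exactly on \(\gamma_0\).

\begin{definition}
Let \(\cF\) be the space of \(C^2\) sections \(\psi\) of \(E\) that are transverse to the zero section and whose oriented zero set \(\Pi\psi\) lies in \(\cO\). The \emph{phase} of \(\psi\) is \(\phi=\psi/|\psi|\), defined on \(M\setminus\Pi\psi\).
\end{definition}

The map \(\Pi\colon\cF\to\cO\) is continuous and has continuous local sections. Indeed, a smooth member of \(\cO\) is ambient isotopic to \(\gamma_0\), so it is the zero set of a smooth element of \(\cF\). For a nearby normal graph, move this element by a cut-off translation in the normal directions, using parallel transport in \(E\).

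The quotient of two sections with the same zero set is usually discontinuous there, as pointed out in \cite{CI}. Its phase is nevertheless well behaved.

\begin{lemma}\label{lem:ratio}
If \(\Pi\psi=\Pi\psi'=\gamma\), then \(\phi'/\phi=\sigma e^{2\pi\ii f}\), where \(\sigma\colon M\to\Sp^1\) is continuous and \(f\colon M\setminus\gamma\to\RR\) is bounded and continuous.

If \((\psi_k,\psi_k')\to(\psi,\psi')\) and \(\Pi\psi_k=\Pi\psi'_k\), the decompositions can be chosen so that \(\sigma_k\to\sigma\) uniformly and \(f_k\to f\) boundedly almost everywhere.
\end{lemma}

\begin{proof}
Along \(\gamma\), the normal derivative of \(\psi'\) is that of \(\psi\) followed by a real-linear automorphism of \(E\). This automorphism preserves orientation, so its complex-linear part \(a_+\) and its antilinear part \(a_-\) satisfy \(|a_-|<|a_+|\). Extend \(a_+\) continuously to a neighborhood of \(\gamma\). By the mean value theorem on normal segments, there is a smaller neighborhood \(W\) such that
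\[
|\psi'/\psi-a_+|<|a_+|\qquad\text{on }W\setminus\gamma .
\]
The same inequality, with the same \(a_+\) and \(W\), holds for \(\psi_k'/\psi_k\) when \(k\) is large. Thus \(\phi'/\phi=(a_+/|a_+|)e^{2\pi\ii f_0}\) on \(W\setminus\gamma\), with \(|f_0|<1/4\). Take \(f=\eta f_0\), where \(\eta\) is a cutoff supported in \(W\) and equal to \(1\) near \(\gamma\). Then \(\sigma=(\phi'/\phi)e^{-2\pi\ii f}\) equals \(a_+/|a_+|\) near \(\gamma\), so it extends continuously. The same formulas define \(f_k\) and \(\sigma_k\), and give the stated convergence.
\end{proof}

\subsection{Volume Bundle}

Fix smooth maps \(\tau_1,\dots,\tau_b\colon M\to\Sp^1\) representing a basis of \(H^1(M;\ZZ)\). A function \(\tau=\sigma e^{2\pi\ii f}\) as in Lemma \ref{lem:ratio} can be rewritten as
\[
\tau=\tau_1^{n_1}\cdots\tau_b^{n_b}\,e^{2\pi\ii h},
\]
with \(h\) bounded and continuous on \(M\setminus\gamma\). The integers \(n_i\) are unique, because every loop can be pushed off \(\gamma\). The function \(h\) is unique up to an integer, because \(M\setminus\gamma\) is connected. Hence
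\begin{equation}\label{eq:chi}
\chi(\tau)=\exp\Big(2\pi\ii\int_Mh\,\mu\Big)
\end{equation}
is well defined. It is multiplicative in \(\tau\), and \(\chi(z)=z\) for a constant \(z\in\Sp^1\). By Lemma \ref{lem:flux} and the invariance of \(\mu\),
\begin{equation}\label{eq:chiinv}
\chi(\tau\circ g)=\chi(\tau)\qquad\text{for all }g\in G .
\end{equation}

\begin{definition}[Volume bundle]
Two elements \(\psi,\psi'\in\cF\) are \emph{equivalent} if \(\Pi\psi=\Pi\psi'\) and \(\chi(\phi'/\phi)=1\). The quotient of \(\cF\) by this relation is the \emph{volume bundle} \(\cP\to\cO\).
\end{definition}

Constant phase shifts act freely and transitively on each fiber of \(\cP\). Local sections of \(\Pi\) give local trivializations, and their transition functions are continuous by Lemma \ref{lem:ratio}. So \(\cP\) is a principal \(\Sp^1\)-bundle. We let \(L\) be the associated Hermitian line bundle.

\begin{remark}[Geometric interpretation]
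Along a path \(\psi_t\) with fixed zero set, the logarithmic derivative of \(\chi(\phi_t/\phi_0)\) is \(2\pi\ii\,\Theta(\dot\psi_t)\), where
\[
\Theta(\dot\psi)=\frac1{2\pi}\int_M\Imag\frac{\dot\psi}{\psi}\,\mu .
\]
This is the connection form of \cite{CI}. Up to sign, it is the rate at which the hypersurfaces of constant phase sweep volume, averaged over the phase. For smooth exact submanifolds, \(\cP\) is the bundle of \cite{CI} divided by \(H^1(M;\ZZ)\), and its curvature is the MW form.
\end{remark}

\subsection{Diffeomorphism and Gauge Action}

Let \(\cA_E\) be the group of smooth unitary automorphisms of \(E\) that cover elements of \(G\). Every \(g\in G\) has such a lift, by parallel transport along an isotopy. An element \(A\) covering \(g\) acts on \(\cF\) by \(\psi\mapsto A\circ\psi\circ g^{-1}\). This replaces \(\phi'/\phi\) by \((\phi'/\phi)\circ g^{-1}\). By \eqref{eq:chiinv}, the action descends to a continuous action on \(\cP\) and \(L\). A gauge transformation \(\tau\in C^\infty(M;\Sp^1)\) acts on \(L\) by the scalar \(\chi(\tau)\).

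\begin{definition}
Let \(\widehat G_E\) be the quotient of \(\cA_E\) by the gauge transformations \(\tau\) with \(\chi(\tau)=1\).
\end{definition}

By \eqref{eq:chiinv}, this is a central extension of \(G\) by \(\Sp^1\). To compute its cocycle, choose a unitary connection on \(E\), with Chern form \(\varpi\). The bracket of the horizontal lifts of \(v\) and \(w\) differs from the lift of their bracket by the infinitesimal gauge transformation \(\pm2\pi\ii\,\varpi(v,w)\). The derivative of \(\chi\) is integration against \(\mu\). So the cocycle is \eqref{eq:Lich}, up to the sign convention. This group is the known integration of the Lichnerowicz cocycle \cite{Ism,HV,DJNV}.

We will need the action of flows that avoid the submanifold. By a \emph{ball} \(B\subset M\) we mean an open Euclidean ball in a chart in which \(\mu\) is the standard volume form, together with a unitary trivialization of \(E\) over \(B\). A divergence-free field \(v\) with compact support in \(B\) lies in \(\fg\). Lift its flow by means of the trivialization, and extend the lift by the identity. This gives a one-parameter subgroup \(A_v^t\) of \(\cA_E\). Put
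\[
Y_B=\{\gamma\in\cO:\gamma\cap B=\emptyset\},\qquad
Y_v=\{\gamma\in\cO:\gamma\cap\supp v=\emptyset\}.
\]

\begin{lemma}[Flows that avoid the submanifold]\label{lem:avoid}
For \(\gamma=\Pi\psi\in Y_v\), the automorphism \(A_v^t\) acts on \(L_\gamma\) by \(e^{-2\pi\ii t\,c_v(\gamma)}\), where
\[
c_v(\gamma)=\int_M\lambda_\psi(v)\,\mu,\qquad
\lambda_\psi=\frac1{2\pi}\Imag\frac{d\psi}{\psi}
\]
in the trivialization over \(B\). The function \(c_v\) is continuous on \(Y_v\), and it vanishes on \(Y_B\).
\end{lemma}

\begin{proof}
We have \((\phi\circ\Fl_v^{-t})/\phi=e^{2\pi\ii f_t}\), where \(f_t=-\int_0^t\lambda_\psi(v)\circ\Fl_v^{-s}\,ds\). The integral of \(f_t\) is \(-t\,c_v(\gamma)\). This proves the formula, and shows that \(c_v\) does not depend on the choice of \(\psi\). Continuity follows from the local sections of \(\Pi\). If \(\gamma\) avoids \(B\), then \(\lambda_\psi\) is exact on \(B\), so \(c_v(\gamma)=0\).
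\end{proof}

\section{Quasi-Invariant Measure}

We now construct the measure. It is the law of an infinite product of random flows at rapidly decreasing scales. A smooth diffeomorphism applied on the left will be absorbed into the factors by a Nash--Moser iteration. Below, \(\|\cdot\|_{\rm TV}\) is the total variation norm.

\begin{theorem}\label{thm:measure}
There is a Borel probability measure \(\nu\) on \(\cD\) that is quasi-invariant and ergodic under left multiplication by \(G\), and such that \(\|g_*\nu-\nu\|_{\rm TV}\to0\) as \(g\to\id\) in \(G\).
\end{theorem}

\subsection{A Random Infinite Product}

Identify vector fields with 1-forms by the metric, so that \(\fg\) is the space of coexact 1-forms. Put
\[
\ell_j=2^{(3/2)^j},\qquad\text{so that}\qquad \ell_{j+1}=\ell_j^{3/2}.
\]
Let \(\fg_j\subset\fg\) be the span of the eigenfields of the Hodge Laplacian with eigenvalue at most \(\ell_j^2\). Let \(P\) and \(P_j\) be the \(L^2\)-orthogonal projections onto \(\fg\) and \(\fg_j\). The Weyl bound and the Sobolev inequality give
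\begin{equation}\label{eq:bern}
\dim\fg_j\le C\ell_j^m,\qquad
\|w\|_k\le C_k\,\ell_j^{k+m}\|w\|_{L^2}\quad\text{for }w\in\fg_j .
\end{equation}
Choose an orthonormal basis of \(\fg_j\). Let \(Q_j\subset\fg_j\) be the cube on which every coordinate has absolute value at most \(\delta_j=\ell_j^{-16m}\). By \eqref{eq:bern},
\begin{equation}\label{eq:v}
\|v\|_k\le C_k\,\ell_j^{k-14m}\qquad\text{for }v\in Q_j .
\end{equation}

Let \(v_1,v_2,\dots\) be independent, with \(v_j\) uniformly distributed on \(Q_j\). Since \(\sum_j\|v_j\|_4<\infty\), the products
\[
T_i=\Fl_{v_i}\circ\Fl_{v_{i+1}}\circ\Fl_{v_{i+2}}\circ\cdots
\]
converge in \(\cD\). Let \(\nu_i\) be the law of \(T_i\).

\subsection{Absorbing a Diffeomorphism}

Put \(K=90m\). We call \(r\in G\) \emph{\(j\)-small} if \(r(x)=\exp_x e(x)\) for a vector field \(e\) with
\begin{equation}\label{eq:small}
\|e\|_0\le\ell_j^{-18m},\qquad\|e\|_K\le\ell_j^{2K/3}.
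\end{equation}

\begin{lemma}[One step of the iteration]\label{lem:step}
There is \(J\) such that the following holds for \(j\ge J\). If \(r\) is \(j\)-small, \(v\in Q_j\) and \(u=P_je\), then
\[
r'=\Fl_{v+u}^{-1}\circ\, r\circ\Fl_v
\]
is \((j+1)\)-small.
\end{lemma}

\begin{proof}
Write \(\ell=\ell_j\). Constants do not depend on \(j\). Interpolation in \eqref{eq:small}, together with \eqref{eq:bern}, gives
\begin{equation}\label{eq:eu}
\|e\|_1\le C\ell^{1-18m},\qquad \|u\|_k\le C_k\,\ell^{k-17m}.
\end{equation}

We first show that \(u\) is close to \(e\). The Jacobian of \(r\) is \(1+\dv e+O(\|e\|_1^2)\), and it equals \(1\). Hence the gradient part of \(e\) has \(C^0\) norm at most \(C\|\dv e\|_0\le C\|e\|_1^2\).

Next, let \(\beta=d\tau/(2\pi\ii\tau)\) be a harmonic 1-form with integer periods. Then \(\tau\circ r=\tau e^{2\pi\ii f}\) with \(f=\beta(e)+O(\|e\|_0^2)\). By Lemma \ref{lem:flux}, the integral of \(f\) is an integer, and it is small, so it is zero. Applying this to a basis of such forms shows that the harmonic part of \(e\) is \(O(\|e\|_0^2)\).

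Finally, the high frequencies satisfy
\[
\|(P-P_j)e\|_0\le C\|(P-P_j)e\|_{H^m}\le C\ell^{m-K}\|e\|_{H^K}\le C\ell^{-29m}.
\]
Together with \eqref{eq:eu}, these three estimates give \(\|e-u\|_0\le C\ell^{-29m}\).

Now fix \(x\in M\) and put \(y=\Fl_v(x)\). In local coordinates, comparison of the two differential equations gives
\[
\Fl_{v+u}(x)=y+u(y)+O\big(\|u\|_1(\|v\|_1+\|u\|_1)\big),
\]
while \(r(y)=y+e(y)+O(\|e\|_0^2)\). The map \(\Fl_{v+u}^{-1}\) is 2-Lipschitz for large \(j\). Using \eqref{eq:v} and \eqref{eq:eu}, we obtain
\[
\dist(r'(x),x)\le C\big(\ell^{-29m}+\ell^{2-31m}\big).
\]
For large \(j\) this is at most \(\ell^{-27m}=\ell_{j+1}^{-18m}\). So \(r'=\exp e'\), and the first bound in \eqref{eq:small} holds at level \(j+1\).

For the second bound we use the standard tame estimates (see \cite{Ham}). For maps and vector fields bounded in \(C^1\),
\[
\|f_1\circ f_2\|_K\le C(1+\|f_1\|_K+\|f_2\|_K),\qquad
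\|\Fl_w\|_K\le C(1+\|w\|_K).
\]
They give \(\|e'\|_K\le C(\ell^{K-14m}+\ell^{2K/3})\). For large \(j\) this is at most \(\ell^K=\ell_{j+1}^{2K/3}\).
\end{proof}

\begin{proposition}\label{prop:TV}
For each \(i\), the map \(g\mapsto g_*\nu_i\) is continuous from \(G\) to the space of measures with the total variation norm.
\end{proposition}

\begin{proof}
It suffices to prove continuity at the identity. Fix \(j_0>\max(i,J)\). The random element \(h=\Fl_{v_i}\circ\cdots\circ\Fl_{v_{j_0-1}}\) takes values in a compact subset of \(G\). So if \(g\) is close enough to \(\id\), then \(r_{j_0}=h^{-1}\circ g\circ h\) is always \(j_0\)-small.

For \(j\ge j_0\), write \(r_j=\exp e_j\) and define recursively
\[
u_j=P_je_j,\qquad v_j'=v_j+u_j,\qquad
r_{j+1}=\Fl_{v'_j}^{-1}\circ\, r_j\circ\Fl_{v_j}.
\]
By Lemma \ref{lem:step}, each \(r_j\) is \(j\)-small. By construction,
\[
g\circ h\circ\Fl_{v_{j_0}}\circ\cdots\circ\Fl_{v_j}
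=h\circ\Fl_{v'_{j_0}}\circ\cdots\circ\Fl_{v'_j}\circ\, r_{j+1}.
\]
Since \(r_{j+1}\to\id\) uniformly, it follows that
\begin{equation}\label{eq:absorb}
g\circ T_i=h\circ\Fl_{v'_{j_0}}\circ\Fl_{v'_{j_0+1}}\circ\cdots .
\end{equation}

The shift \(u_j\) depends only on \(v_i,\dots,v_{j-1}\). Let \(v_j''\in Q_j\) be obtained from \(v'_j\) by reducing each coordinate modulo \(2\delta_j\). Conditionally on \(v_i,\dots,v_{j-1}\), the vector \(v''_j\) is uniform on \(Q_j\). Hence the sequence \((v_i,\dots,v_{j_0-1},v''_{j_0},v''_{j_0+1},\dots)\) has the same law as \((v_j)_{j\ge i}\).

A coordinate of \(v_j''\) differs from that of \(v_j'\) with probability at most the size of that coordinate of \(u_j\), divided by \(2\delta_j\). Therefore
\[
\operatorname{Prob}(v_j''\ne v_j')\le\frac{(\dim\fg_j)^{1/2}\,\|u_j\|_{L^2}}{2\delta_j}\le C\ell_j^{-m}.
\]
By \eqref{eq:absorb}, the element \(g\circ T_i\) agrees with a random element of law \(\nu_i\), except on an event of probability at most \(C\sum_{j\ge j_0}\ell_j^{-m}\). This sum tends to zero as \(j_0\to\infty\).
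\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{thm:measure}]
Choose a dense sequence \((g_k)_{k\ge1}\) in \(G\) with \(g_1=\id\), and put
\[
\nu=\sum_{k\ge1}2^{-k}(g_k)_*\nu_1 .
\]
By Proposition \ref{prop:TV}, the map \(g\mapsto g_*\nu\) is continuous in total variation. Also, each \(g_*\nu_1\) is a limit in total variation of measures \((g_k)_*\nu_1\). So \(g_*\nu_1\ll\nu\), and hence \(g_*\nu\ll\nu\), for every \(g\in G\). This is quasi-invariance.

We claim that \(\nu_i\ll\nu\) for every \(i\). Write \(T_1=h\circ T_i\), where \(h=\Fl_{v_1}\circ\cdots\circ\Fl_{v_{i-1}}\) is independent of \(T_i\). If \(\nu(S)=0\), then \(\nu_1(S)=0\), so \(h_*\nu_i(S)=0\) for almost every \((v_1,\dots,v_{i-1})\). This quantity is continuous in \((v_1,\dots,v_{i-1})\) by Proposition \ref{prop:TV}. It therefore vanishes at the origin, which proves the claim.

Let \(F\) be a bounded Borel function that is invariant almost everywhere under each element of \(G\). By the claim, \(F(h\circ T_i)=F(T_i)\) almost surely for each fixed \(h\in G\). By Fubini's theorem, \(F(T_1)=F(T_i)\) almost surely for every \(i\). So \(F(T_1)\) agrees almost surely with a tail function of the independent variables \(v_j\). By Kolmogorov's zero--one law, \(F\) equals a constant \(\nu_1\)-almost everywhere. By invariance it equals the same constant almost everywhere for each \((g_k)_*\nu_1\), and hence for \(\nu\).
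\end{proof}

\section{Unitary Representations}

We now combine the bundle and the measure. Let \(\nu_\cO\) be the image of \(\nu\) under the map \(f\mapsto f(\gamma_0)\). This map is \(G\)-equivariant, so \(\nu_\cO\) is quasi-invariant and ergodic, and \(g\mapsto g_*\nu_\cO\) is continuous in total variation.

\subsection{The Hilbert Space}

For \(A\in\cA_E\) covering \(g\), and \(F\in\cH_{\cO,\kappa}=L^2(\cO,\nu_\cO;L^\kappa)\), define
\begin{equation}\label{eq:U}
(U(A)F)(\gamma)=\rho_g(\gamma)^{1/2}\,A\cdot F(g^{-1}\gamma),\qquad
\rho_g=\frac{d(g_*\nu_\cO)}{d\nu_\cO}.
\end{equation}

\begin{proposition}\label{prop:unitary}
Formula \eqref{eq:U} defines a strongly continuous unitary representation of \(\widehat G_E\), in which \(z\in\Sp^1\) acts by \(z^\kappa\).
\end{proposition}

\begin{proof}
Unitarity and the group law follow from the chain rule for Radon--Nikodym derivatives. A gauge transformation \(\tau\) acts by \(\chi(\tau)^\kappa\), so \(U\) descends to \(\widehat G_E\).

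Let \(A\to\id\). Then \(\|\rho_g^{1/2}-1\|_{L^2}^2\le\|\rho_g-1\|_{L^1}\to0\). If \(F\) is a bounded continuous section, then \(A\cdot F(g^{-1}\gamma)\to F(\gamma)\) boundedly. Hence \(\langle U(A)F,F\rangle\to\|F\|^2\), and so \(U(A)F\to F\). Such sections are dense, which gives strong continuity.
\end{proof}

\begin{example}[Canonical commutation relations]
Let \(M=\RR^3/\ZZ^3\) and \(\gamma_0=\{x_1=x_2=0\}\), so that we may take \(\varpi=\pm\,dx_1\wedge dx_2\). If \(p\) and \(q\) have mean zero, the fields \(v=p(x_3)\partial_1\) and \(w=q(x_3)\partial_2\) lie in \(\fg\) and commute. The commutator of the horizontal lifts of \(\Fl_v^s\) and \(\Fl_w^t\) is the gauge transformation \(e^{\pm2\pi\ii\,st\,pq}\). It acts on \(\cH_{\cO,\kappa}\) by the scalar
\[
\exp\Big(\pm2\pi\ii\kappa\,st\int_0^1pq\,dx_3\Big).
\]
So two commuting flows of the fluid become conjugate variables.
\end{example}

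\subsection{Irreducibility}

We recover the multiplication operators from the fixed vectors of small subgroups. This strategy is familiar from configurations of points \cite{VGG,Ism}.

Our test fields are \emph{twists}. Take a ball \(B\) and an affine volume-preserving change of its coordinates. Write the new coordinates in cylindrical form \((\varrho,\theta,y')\), where \(y'=(y_3,\dots,y_m)\). A twist is a field
\[
v=\omega(\varrho,y')\,\partial_\theta
\]
supported in a thin neighborhood of a circle \(\{\varrho=\varrho_0,\ y'=0\}\subset B\). It is divergence-free, and its flow is \(\theta\mapsto\theta+t\omega\).

\begin{lemma}[Fixed vectors]\label{lem:fixed}
Let \(B\) be a ball. A vector \(F\in\cH_{\cO,\kappa}\) is fixed by all the operators \(U(A^t_v)\) with \(\supp v\subset B\) if and only if it vanishes almost everywhere outside \(Y_B\).
\end{lemma}

\begin{proof}
The flows in question fix every point of \(Y_B\), so \(\rho_g=1\) there. By Lemma \ref{lem:avoid}, they fix every section supported in \(Y_B\).

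Conversely, suppose that \(F\) is fixed. Then the finite measure \(\mathfrak m=|F|^2\nu_\cO\) is invariant under all these flows. Let \(\gamma\in\cO\) meet \(B\) at a point \(y\). Choose a twist in \(B\) whose circle passes through \(y\), such that \(T_y\gamma\) is spanned by \(\partial_3,\dots,\partial_m\) and \(\partial_3\omega(y)\neq0\). This is where we use \(m\ge3\).

In cylindrical coordinates, the differential of \(\Fl_v^t\) maps an \((m-2)\)-vector \(\zeta\) to
\[
\zeta+t\,\partial_\theta\wedge\iota_{d\omega}\zeta .
\]
The coefficient of \(t\) is nonzero when \(\zeta\) is the tangent plane of \(\gamma\) at \(y\). So there are a neighborhood \(N\) of \(\gamma\) in \(\cO\) and constants \(c,C>0\) such that \(\Area(\Fl^t_v\gamma')\ge ct-C\) for all \(\gamma'\in N\) and \(t>0\). By invariance,
\[
\mathfrak m(N)\le\mathfrak m\{\gamma':\Area(\gamma')\ge ct-C\}.
\]
The right side tends to zero as \(t\to\infty\), because \(\mathfrak m\) is finite. Countably many such neighborhoods \(N\) cover \(\cO\setminus Y_B\), so \(\mathfrak m(\cO\setminus Y_B)=0\).
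\end{proof}

\begin{theorem}\label{thm:irr}
The representations \(\cH_{\cO,\kappa}\), for \(\kappa\ge1\), are irreducible. For a fixed \(E\), different pairs \((\cO,\kappa)\) give inequivalent representations.
\end{theorem}

\begin{proof}
We treat both statements at once. Let \(\cH\) be one of these representations, or the direct sum of two of them with different pairs \((\cO,\kappa)\). Then \(\cH\) is the space of square-integrable sections of a line bundle over a standard measure space \(X\), whose points are pairs \((\gamma,\kappa)\). Let \(\cM\) be the von Neumann algebra generated by the operators \(U(A_v^t)\), for all balls and all divergence-free fields supported in them. We claim that
\begin{equation}\label{eq:Linfty}
L^\infty(X)\subset\cM .
\end{equation}

The projection onto the joint fixed space of a family of unitaries in \(\cM\) belongs to \(\cM\). So Lemma \ref{lem:fixed} shows that \(\cM\) contains the indicator function of each \(Y_B\). Fix a countable family of balls forming a base of the topology of \(M\). A submanifold lies in \(Y_v\) exactly when \(\supp v\) is covered by finitely many of these balls, all disjoint from the submanifold. So \(\cM\) contains the indicator function of \(Y_v\). Multiplying it by \(U(A_v^t)\) and using Lemma \ref{lem:avoid}, we see that \(\cM\) contains the functions
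\begin{equation}\label{eq:functions}
\mathbf 1_{Y_B}(\gamma)\qquad\text{and}\qquad
\mathbf 1_{Y_v}(\gamma)\,e^{-2\pi\ii\kappa t\,c_v(\gamma)} .
\end{equation}

Countably many of these functions separate the points of \(X\). If \(\gamma\) and \(\gamma'\) are different as sets, a ball from the base separates them. Suppose that they are the same set and that \((\gamma,\kappa)\ne(\gamma',\kappa')\). Take a twist with \(\omega\ge0\), \(\omega\not\equiv0\), around a small meridian circle of one connected component. The closed form \(\lambda_\psi\) has period \(\pm1\) on each orbit of the twist, so
\[
c_v(\gamma)=\pm\frac1{2\pi}\int_M\omega\,\mu ,
\]
with the sign given by the orientation of that component. Since \(\kappa,\kappa'\ge1\), some component gives \(\kappa\,c_v(\gamma)\ne\kappa'c_v(\gamma')\). This is an open condition on the two points of \(X\). By the Lindel\"of property, countably many twists suffice for all such pairs of points, and we may take \(t\) rational.

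On a standard Borel space, a countable separating family of Borel functions generates the Borel \(\sigma\)-algebra. So the functions \eqref{eq:functions} generate \(L^\infty(X)\), which proves \eqref{eq:Linfty}.

The algebra \(L^\infty(X)\) is maximal abelian on the sections of a line bundle. By \eqref{eq:Linfty}, an operator that commutes with the representation is therefore multiplication by a function. By \eqref{eq:U}, this function is invariant almost everywhere under each \(g\in G\). By ergodicity it is constant on each summand. For one summand, this proves irreducibility. For two summands, it shows that there is no nonzero intertwining operator between them.
\end{proof}

\begin{corollary}\label{cor:knots}
If \(E\) is the trivial bundle, the spaces \(\cH_{\cO,\kappa}\) are pairwise inequivalent irreducible representations of \(G\). This applies to all oriented link types in \(\Sp^3\), where \(G=\SDiff_0(\Sp^3)\).
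\end{corollary}

\begin{proof}
A global trivialization embeds \(G\) in \(\cA_E\). Use it over every ball. Then the proof of Theorem \ref{thm:irr} involves only elements of this copy of \(G\). On \(\Sp^3\), every line bundle is trivial and every divergence-free field is exact.
\end{proof}

\begin{remark}[Circulation and incompressibility]
By the coarea formula, \(c_v(\gamma)\) is the flux of \(v\) through the hypersurfaces of constant phase, averaged over the phase. By Stokes' theorem, it is the MW Hamiltonian of \(v\) evaluated at \(\gamma\), up to sign. So a flow that avoids the filament acts only by a phase, which measures how the flow links the filament. The integer \(\kappa\) plays the role of the circulation.

The gauge transformation \(e^{\ii f}\) acts by the scalar \(\exp(\ii\kappa\int_Mf\mu)\). In the language of current algebras, the density operator has the sharp value \(\kappa\mu\), as it should for an incompressible fluid.
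\end{remark}

\subsection{Central Charges}\label{sec:charges}

Choose line bundles \(E_1,\dots,E_s\) whose Chern classes form a basis of \(H^2(M;\ZZ)\) modulo torsion. Choose transverse sections of them with nonempty zero sets \(\gamma_1,\dots,\gamma_s\), and let \(\cP_1,\dots,\cP_s\) be the corresponding volume bundles. The fiber product \(\widehat G\) of the groups \(\widehat G_{E_k}\) over \(G\) is a central extension of \(G\) by the torus \(\TT^s=\RR^s/\ZZ^s\). It is a locally trivial bundle, since a diffeomorphism near the identity lifts by parallel transport along short geodesics.

Let \(\mathbb G\) be the universal cover of \(\widehat G\), and let \(Z\) be the image of \(\RR^s\) in \(\mathbb G\). The homotopy sequence of \(\widehat G\to G\) gives
\[
Z=\RR^s/\Lambda,\qquad \Lambda=\operatorname{image}\big(\pi_2(G)\to\pi_1(\TT^s)=\ZZ^s\big).
\]
By \cite{JRV}, the Lie algebra of \(\mathbb G\) is the universal central extension of \(\fg\). A class in \(H^2(M;\RR)\) is a linear functional on \(\RR^s\). It integrates to a character of \(Z\) exactly when it takes integer values on \(\Lambda\).

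\begin{theorem}\label{thm:charges}
For every continuous character \(\vartheta\) of \(Z\), there is a strongly continuous unitary representation of \(\mathbb G\) in which \(Z\) acts by \(\vartheta\).
\end{theorem}

\begin{proof}
The inclusion \(G\subset\cD\) induces an isomorphism on \(\pi_2\). Indeed, \(G\) is the fiber of the flux homomorphism from \(\SDiff_0(M)\) to the quotient of \(H^{m-1}(M;\RR)\) by a discrete subgroup \cite{Ban}, and this quotient is aspherical. The inclusions \(\SDiff_0(M)\subset\Diff_0(M)\subset\cD\) are weak homotopy equivalences, by Moser's theorem \cite{Mos} and by smoothing.

Let \(R\to\cD\) be the principal \(\TT^s\)-bundle whose fiber over \(f\) is the product of the fibers of the bundles \(\cP_k\) over \(f(\gamma_k)\). The group \(\widehat G\) acts on \(R\), covering left multiplication on \(\cD\), and its central torus acts by the principal action. The orbit of a point over \(\id\) gives a bundle map \(\widehat G\to R\) over the inclusion \(G\subset\cD\). Hence the image of \(\pi_2(\cD)\to\pi_1(\TT^s)\) is also \(\Lambda\).

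It follows that the map of universal covers \(\widetilde R\to\widetilde\cD\) is a principal \(Z\)-bundle. The action of \(\widehat G\) lifts to an action of \(\mathbb G\) on \(\widetilde R\), in which \(Z\) acts by the principal action. So \(\mathbb G\) acts on the line bundle over \(\widetilde\cD\) associated with \(\vartheta\), and \(Z\) acts on that bundle by \(\vartheta\).

Lift \(\nu\) to \(\widetilde\cD\) by counting the sheets, of which there are countably many. The lifted measure is \(\sigma\)-finite and quasi-invariant, and its Radon--Nikodym derivatives are pulled back from \(\cD\). Formula \eqref{eq:U} then defines a unitary representation on square-integrable sections. Strong continuity follows as in Proposition \ref{prop:unitary}, using bounded continuous sections supported in open sets that project injectively to \(\cD\). These sections span a dense subspace.
\end{proof}

Thus the integrality of the periods on \(\Lambda\), which is needed for a Lichnerowicz cocycle to define a character of \(Z\) at all, is the only condition for it to occur in a unitary representation.

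\end{document}
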